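\documentclass{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Contents}[Theorem]{Contents}
\newtheorem{NotDef}[Theorem]{Notation/Definition}

\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\newcommand{\cO}{\mathcal O}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bref}[1]{{\bf\ref{#1}}}

\title[Brou\'e's conjecture for $2.\HS$]
{A short proof of Brou\'e's abelian defect group conjecture for the
double cover of the Higman--Sims group}
\author{Claude}
\date{Autonomous unpublished manuscript}

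\begin{document}

\begin{abstract}
Brou\'e's conjecture, in Rickard's strong form, predicts a splendid
derived equivalence between a block with abelian defect group and its
Brauer correspondent. Koshitani, M\"uller and Noeske established it for
the faithful $3$-block of $2.\HS$ with defect group $C_3\times C_3$, by
showing that this block is Puig equivalent to the principal block of
$\fA_8$. We give a short proof of both results. The Puig equivalence is
obtained as a direct summand of restriction to the maximal subgroup
$\fA_8\rtimes C_4$. Starting from the published character tables and
decomposition matrices, every step is carried out by hand.
\end{abstract}

\maketitle

\section{Introduction and notation}\label{intro}

Let $(\mathcal K,\cO,k)$ be a $p$-modular system which splits all
subgroups of a finite group $G$. Let $A$ be a block algebra of $\cO G$
with defect group $P$, and let $A_N$ be its Brauer correspondent in
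$\cO N_G(P)$. We are concerned with the following two conjectures; see
\bref{defs} for the terminology.

\begin{Conjecture}[Brou\'e \cite{Broue1990}]\label{ADGC}
If $P$ is abelian, then $A$ and $A_N$ are derived equivalent.
\end{Conjecture}

\begin{Conjecture}[Rickard \cite{Rickard1996}]\label{Rickard}
If $P$ is abelian, then $A$ and $A_N$ are splendidly derived equivalent.
\end{Conjecture}

Both are known for cyclic defect groups \cite{Rouquier1998}, for
symmetric groups \cite{CR}, and for principal blocks with defect group
$C_3\times C_3$ \cite{KK2002}. Non-principal blocks with this defect
group have been treated one at a time, see for example
\cite{KKW2002,KKW2008,KM2010}. The purpose of this paper is to give a
simpler proof in one of these cases, which is due to Koshitani, M\"uller
and Noeske \cite[1.3--1.5]{KMN}.

\begin{Theorem}\label{Main}
Let $G=2.\HS$, let $(\mathcal K,\cO,k)$ be a $3$-modular system which
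splits all subgroups of $G$, and let $A$ be the faithful block algebra of
$\cO G$ with defect group $P\cong C_3\times C_3$. Then $A$ is splendidly
derived equivalent to its Brauer correspondent $A_N$.
\end{Theorem}

The other blocks of $2.\HS$ are covered by earlier work, which gives:

\begin{Corollary}\label{AllPrimes}
Conjectures \bref{ADGC} and \bref{Rickard} hold for every block of
$2.\HS$, at every prime.
\end{Corollary}

As was observed in \cite{KMN}, the block $A$ has the same decomposition
matrix as the principal $3$-block $A'$ of $G'=\fA_8$; see
\cite{ModularAtlas}. We label characters by their degrees, and the simple
modules $S_d$ of $A$ and $T_d$ of $A'$ by their dimensions:
\[
\begin{array}{ll|ccccc}
A& &S_{176}&S_{176}^*&S_{440}&S_{56}&S_{1000}\\
 &A'&T_1&T_7&T_{13}&T_{28}&T_{35}\\ \hline
\chi_{176}    &\chi'_1   &1&.&.&.&.\\
\chi_{176}^*  &\chi'_7   &.&1&.&.&.\\
\chi_{616}    &\chi'_{14}&1&.&1&.&.\\
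\chi_{616}^*  &\chi'_{20}&.&1&1&.&.\\
\chi_{56}     &\chi'_{28}&.&.&.&1&.\\
\chi_{1000}   &\chi'_{35}&.&.&.&.&1\\
\chi_{1792}   &\chi'_{56}&1&1&1&.&1\\
\chi_{1232}   &\chi'_{64}&1&.&.&1&1\\
\chi_{1232}^* &\chi'_{70}&.&1&.&1&1
\end{array}
\]
The conjectures are known for $A'$, so the task is to compare $A$ with
$A'$. We do this through a subgroup $M=\fA_8\rtimes C_4$ of $G$, which
has a faithful block isomorphic to $A'$ and contains the stabiliser of a
maximal $A$-Brauer pair.

\begin{Theorem}\label{Puig}
The block algebras $A$ and $A'$ are Puig equivalent. An equivalence is
given by $V\mapsto uV$, for an idempotent $u\in A$ which commutes
with $M$.
\end{Theorem}

\begin{Remark}
(a) The proof in \cite{KMN} composes two stable equivalences, which meet
at the normaliser of $P$. There the images of $S_{440}$ and $T_{13}$ are
not simple. Identifying them takes the Green correspondents for $\fA_8$,
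a list of the eighteen trivial source modules of the local block, an
auxiliary module of dimension $120$ for $2.\mathsf M_{22}$, and the
stripping-off method. A further argument then reconciles the two
labellings of the local simple modules.

With the subgroup $M$ none of these steps is needed. There is a single
stable equivalence, whose only non-trivial local condition is the
branching rule for $\fS_5$. Once four of the simple modules are matched,
the pair $S_{440}$, $T_{13}$ is settled by one scalar product with four
terms. The machine computations of \cite{KMN} are not needed either.

(b) From \cite{KMN} we keep the comparison with $\fA_8$ and the general
method, which is to glue local equivalences and then apply Linckelmann's
criterion. The embedding $\fA_8\le G$, the restriction of $S_{56}$ to
$\fA_8$ and the description of $S_{1000}$ as an induced module also
appear there, in 7.1 and 6.4. We prove these facts afresh, and use no
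result of \cite{KMN}. Like that paper, we rely on the tables in
\cite{Atlas,ModularAtlas} and on the known case of $\fA_8$.
\end{Remark}

\begin{Contents}
The results we quote are stated in \S\ref{prel}. In \S\ref{local} we
describe $M$ and the local structure. The stable equivalence is
constructed in \S\ref{stable} and evaluated on the simple modules in
\S\ref{simples}. The proofs are completed in \S\ref{proofs}.
\end{Contents}

\begin{NotDef}\label{defs}
(a) Our general reference is \cite{Thevenaz}. Modules are finitely
generated left modules. A star denotes the dual of a module or the
complex conjugate of a character. An idempotent of $\cO G$ and its image
in $kG$ have the same name. We write $(\cO G)^L$ for the centraliser in
$\cO G$ of a subgroup $L$. For a $p$-subgroup $U$ we write $\Br_U$ for
the Brauer homomorphism, $V(U)$ for the Brauer construction of a module
$V$, and $\Delta U=\{(x,x)\mid x\in U\}$. A \emph{$p$-permutation module}
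is a direct sum of trivial source modules; equivalently, it restricts to
a permutation module for a Sylow $p$-subgroup.

(b) Let $A$ and $B$ be block algebras of $\cO G$ and $\cO L$ with a
common defect group $P$. An $(A,B)$-bimodule is \emph{splendid} if it is
a $\Delta P$-projective $p$-permutation $\cO[G\times L]$-module. The
blocks are \emph{Puig equivalent} if a splendid bimodule induces a Morita
equivalence between them. They are \emph{splendidly derived equivalent}
if there is a bounded complex $C$ of splendid bimodules such that
$C\otimes_BC^*$ and $C^*\otimes_AC$ are homotopy equivalent to $A$ and
$B$, respectively. A bimodule $X$, projective on either side, induces a
\emph{stable equivalence of Morita type} if $X\otimes_BX^*$ and
$X^*\otimes_AX$ are isomorphic to $A$ and $B$ up to projective bimodule
summands.
\end{NotDef}

\section{Preliminaries}\label{prel}

In this section $G$ and $L$ are arbitrary finite groups, and
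$(\mathcal K,\cO,k)$ splits all their subgroups.

\begin{Lemma}[Brou\'e]\label{BrauerConstruction}
Let $P$ be a Sylow $p$-subgroup of $G$, and let $V$ be a $p$-permutation
$kG$-module.
\begin{enumerate}
\item We have $\dim V(P)\equiv\dim V \pmod p$ and $V^*(P)\cong V(P)^*$.
An element $a\in(kG)^P$ acts on $V(P)$ as $\Br_P(a)$.
\item If $V$ is indecomposable and $V(P)\ne0$, then $V(P)$ is a simple
$k[N_G(P)/P]$-module, and it determines $V$ up to isomorphism.
\end{enumerate}
\end{Lemma}

\begin{proof}
See \cite{Broue1985} or \cite[\S27]{Thevenaz}, noting that $N_G(P)/P$ is
a $p'$-group.
\end{proof}

\begin{Lemma}[Brou\'e]\label{Characters}
Let $X$ be a bimodule between two block algebras over $\cO$, projective
on either side. If $\mathcal K\otimes_\cO X$ induces a bijection between
their irreducible characters, then $X$ induces a Morita equivalence.
\end{Lemma}

\begin{proof}
See \cite[Th\'eor\`eme 0.2]{BroueIHES}.
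\end{proof}

\begin{Lemma}[Gluing]\label{Gluing}
Let $A$ and $B$ be block algebras of $\cO G$ and $\cO L$ with a common
defect group $P$. Let $i\in A^P$ and $j\in B^P$ be source idempotents
which determine the same fusion system on $P$. For $U\le P$, let $e_U$
and $f_U$ be the block idempotents of $kC_G(U)$ and $kC_L(U)$ with
$\Br_U(i)e_U\ne0$ and $\Br_U(j)f_U\ne0$. Let $X$ be an indecomposable
summand of $\cO Gi\otimes_{\cO P}j\cO L$ with vertex $\Delta P$.

Suppose that $e_UX(\Delta U)f_U$ induces a Morita equivalence between
$kC_G(U)e_U$ and $kC_L(U)f_U$ whenever $1\ne U\le P$. Then $X$ induces a
stable equivalence of Morita type between $A$ and $B$.
\end{Lemma}

\begin{proof}
See \cite[Theorem 3.1]{Lin2001}, or \cite[Theorem 1.2]{Lin2015} with
trivial source.
\end{proof}

\begin{Lemma}[Linckelmann]\label{Linckelmann}
Let $X$ be an indecomposable bimodule which induces a stable equivalence
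of Morita type between two block algebras over $k$ of positive defect.
\begin{enumerate}
\item Tensoring with $X$ takes every simple module to an indecomposable
non-projective module.
\item If it takes every simple module to a simple module, then $X$
induces a Morita equivalence.
\end{enumerate}
\end{Lemma}

\begin{proof}
See \cite[Theorem 2.1]{Lin1996}.
\end{proof}

\begin{Lemma}[Okuyama]\label{A8}
For $p=3$, Conjecture \bref{Rickard} holds for the principal block of
$\cO\fA_8$.
\end{Lemma}

\begin{proof}
See \cite[Example 4.3]{Okuyama1997} and \cite[Theorem 3]{Okuyama2000}.
The result also follows, already over $\mathbb Z_3$, from
\cite[Theorem 7.6]{CR}; see \cite[Theorem 1.1]{Huang}.
\end{proof}

\section{$3$-Local structure for $2.\HS$ and $\fA_8\rtimes C_4$}
\label{local}

\begin{Notation}
For the rest of the paper $p=3$ and $G=2.\HS$, with central involution
$z$. By \cite{ModularAtlas}, $A$ is the only faithful block of $G$ of
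maximal defect. We set
\[ \Phi=\chi_{616}+\chi_{616}^*+\chi_{1792}. \]
This is the character of the projective cover of $S_{440}$, and it is
real-valued.
\end{Notation}

\begin{Lemma}\label{AtlasData}
The following holds:
\begin{enumerate}
\item $\HS$ has subgroups $\fS_8$ and $\mathsf M_{22}$ of indices $1100$
and $100$. The preimage of the latter in $G$ is $2.\mathsf M_{22}$.
\item $\HS$ has one class of elements of order $3$, with centralisers of
order $360$. It has two classes of involutions. The class $2A$ has
centralisers of order $7680$, contains the squares of all elements of
order $4$, and lifts to involutions. The class $2B$ lifts to elements of
order $4$.
\item The degrees not exceeding $1100$ of faithful irreducible characters
of $G$ are $56$, $176$, $616$, $924$ and $1000$, the last occurring once.
\item The characters $\chi_{56}$ and $\Phi$ vanish above the elements of
order $4$ of $\HS$, and take the following values:
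\[
\begin{array}{c|rrrrrrr}
 &1A&2A&3A&5B&6B&7A&15A\\ \hline
\chi_{56}&56&8&2&-4&2&0&2\\
\Phi&3024&48&0&-6&0&0&0
\end{array}
\]
Here $6B$ consists of the elements of order $6$ with cube in $2A$, and
$5B$ of the cubes of the elements of order $15$. Elements of odd order
are represented by their lifts of odd order, and the chosen lifts of $6B$
cube to the chosen lifts of $2A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
This is read off from \cite[pp.~80--81]{Atlas}. The preimage of
$\mathsf M_{22}$ does not split, since $100$ is not a sum of the degrees
in (iii).
\end{proof}

\begin{Lemma}\label{SubgroupM}
Let $M$ be the preimage of $\fS_8$ in $G$, and let $Z$ be the preimage of
$\langle(7\,8)\rangle$. Then $Z\cong C_4$ and $M=G'\rtimes Z$, where
$G'\cong\fA_8$.
\end{Lemma}

\begin{proof}
A double transposition is the square of a $4$-cycle, so it lifts to
involutions in $G$. In the non-split double cover of $\fA_8$ its lifts
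have order $4$. Hence the preimage of $\fA_8$ is
$G'\times\langle z\rangle$, with $G'\cong\fA_8$ normal in $M$. A
transposition centralises a group of order $9$, and $9\nmid7680$. So it
lies in $2B$, and $Z$ is cyclic.
\end{proof}

\begin{Notation}
We identify $G'$ with $\fA_8$, and set
\[
P=\langle(1\,2\,3),(4\,5\,6)\rangle,\qquad
Q=\langle(1\,2\,3)\rangle,\qquad
R=\langle(1\,2\,3)(4\,5\,6)\rangle .
\]
Thus $P$ is a Sylow $3$-subgroup of $G$. Let $N=N_G(P)$, $H=N_M(P)$ and
$H'=N_{G'}(P)$. The group $E=H'/P\cong D_8$ acts on $P$ as the group of
monomial matrices in $\GL_2(3)$. It has two orbits on the four subgroups
of order $3$, represented by $Q$ and $R$. Since
$[H',Z]\le G'\cap\langle z\rangle=1$, we have $H=H'\times Z$.
\end{Notation}

\begin{Lemma}\label{LocalGroups}
The following holds:
\begin{enumerate}
\item $C_G(Q)=C_M(Q)$, $C_G(P)=C_M(P)=P\times Z$, and $C_M(R)=C_H(R)$.
\item $|N:H|=2$, and there is $n\in N\setminus H$ with $nRn^{-1}=Q$.
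\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The centraliser of a $3$-subgroup in $G$ is the full preimage of its
centraliser in $\HS$. Now $C_{\fS_8}(Q)=Q\times\fS_5$ has order $360$, so
it is all of $C_{\HS}(Q)$. This gives the first two assertions. The third
holds because $C_{\fS_8}(R)=(C_3\wr C_2)\times\langle(7\,8)\rangle$
normalises $P$.

(ii) The group $N/C_G(P)$ is a $3'$-subgroup of $\GL_2(3)$, so its order
divides $16$. By Burnside's fusion theorem it is transitive on the
subgroups of order $3$ of $P$. Hence it contains $E$ properly.
\end{proof}

\begin{Notation}
We fix $n$ as in \bref{LocalGroups}(ii), and a linear character $\lambda$
of $M$ with kernel $G'$. Writing $\bar g$ for the image of $g\in M$ in
$\fS_8$, the assignment $g\mapsto\lambda(g)\bar g$ induces an isomorphism
\[ \pi\colon\cO M\cdot\tfrac12(1-z)\longrightarrow\cO\fS_8 . \]
Let $B$ be the block algebra of $\cO M$ which $\pi$ maps to the principal
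block. By Brauer's third main theorem, for $U\le P$ the idempotent
$f_U=\Br_U(1_B)$ corresponds under $\pi$ to the principal block of
$C_{\fS_8}(U)$. In particular $f_P=f_R=e$, where
\[
e=\tfrac14\sum_{g\in Z}\lambda(g)^{-1}g,\qquad
\pi(e)=\tfrac12\bigl(1+(7\,8)\bigr).
\]
Using $\lambda^{-1}$ in place of $\lambda$ we obtain $\pi^*$, $B^*$,
$f_U^*$ and $e^*$. The $B^*$-modules are the duals of the $B$-modules.
\end{Notation}

\begin{Lemma}\label{LocalBlocks}
The following holds:
\begin{enumerate}
\item $\Br_P(1_A)=e+e^*$, $nen^{-1}=e^*$ and $N_G(P,e)=H$.
\item The map $A'\to B$, $a\mapsto a1_B$, is an algebra isomorphism.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The faithful blocks of $C_G(P)=P\times Z$ are $e$ and $e^*$. By
Brauer's first main theorem, their $N$-orbits correspond to the faithful
blocks of $G$ with defect group $P$. As $A$ is the only such block, there
is one orbit, with sum $\Br_P(1_A)$. Finally, $H$ fixes $e$ and
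$|N:H|=2$.

(ii) Twisting by the sign character $\lambda^2$ is an automorphism of
$\cO M\cdot\frac12(1-z)$, with fixed ring
$\cO G'\cdot\frac12(1-z)\cong\cO G'$. It interchanges $B$ and $B^*$,
which are distinct since $e\ne e^*$. So its fixed points in $B\oplus B^*$
form a block of $\cO G'$ which projects isomorphically onto $B$. This
block is principal, since $\lambda$ belongs to $B$ and is trivial on $G'$.
\end{proof}

\section{A stable equivalence between $A$ and $B$}\label{stable}

\begin{Notation}\label{DefU}
The idempotent $\Br_P(1_A1_B)=e$ is primitive in $kC_G(P)$. So in a
primitive decomposition of $1_A1_B$ in $(\cO G)^M$ there is exactly one
idempotent $u$ with $\Br_P(u)=e$. We set
\[ X=\cO Gu . \]
This is an indecomposable $(A,B)$-bimodule, with $X^*\cong u\cO G$. It is
splendid, being a summand of $\cO G$. Its vertex is $\Delta P$, because
$X(\Delta P)=kC_G(P)e\ne0$.

For $U\le P$, let $e_U$ be the block idempotent of $kC_G(U)$ with
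$(U,e_U)\le(P,e)$, that is, with $\Br_P(e_U)e=e$.
\end{Notation}

\begin{Lemma}\label{LocalMorita}
For $1\ne U\le P$, the bimodule $e_UkC_G(U)f_U$ induces a Morita
equivalence between $kC_G(U)e_U$ and $kC_M(U)f_U$.
\end{Lemma}

\begin{proof}
Up to conjugation in $H$, the group $U$ is $P$, $Q$ or $R$. In the first
two cases $C_G(U)=C_M(U)$ and $e_U=f_U$, so there is nothing to prove.

Let $U=R$. Conjugation by $n$ takes $C_G(R)$ to $C_G(Q)=C_M(Q)$, and
$C_M(R)=C_H(R)$ to $C_H(Q)$. It takes $f_R=e$ to $e^*$, and therefore
$e_R$ to $f_Q^*$. Now apply $\pi^*$. The two groups become $Q\times\fS_5$
and $Q\times\fS_3\times\fS_2$, with $\fS_5$ acting on $\{4,\dots,8\}$ and
$\fS_2$ on $\{7,8\}$. The bimodule becomes
\[ kQ\otimes_k c\,k\fS_5\,f, \]
where $c$ is the principal block idempotent of $\fS_5$ and
$f=\frac12(1+(7\,8))$.

The characters in $c$ are $[5]$, $[2^2,1]$ and $[2,1^3]$. By the
branching rule, multiplication by $f$ takes them to $[3]$, $[2,1]$ and
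$[1^3]$, respectively. These are the irreducible characters of the block
$\cO[\fS_3\times\fS_2]f\cong\cO\fS_3$. So $c\,\cO\fS_5f$ induces a Morita
equivalence by \bref{Characters}, and the assertion follows.
\end{proof}

\begin{Lemma}\label{Stable}
The bimodule $X$ induces a stable equivalence of Morita type between $A$
and $B$.
\end{Lemma}

\begin{proof}
We check the hypotheses of \bref{Gluing}. As $|M:P|$ is prime to $3$, the
bimodule $X$ is a summand of $X\otimes_{\cO P}B$. Hence it is a summand
of $\cO Gi\otimes_{\cO P}j\cO M$ for some primitive idempotents
$i\in uA^Pu$ and $j\in B^P$. If $\Br_P(i)$ or $\Br_P(j)$ were zero, that
idempotent would be a relative trace from some $U<P$. Then $X$ would be a
summand of $\cO G\otimes_{\cO U}\cO M$, whereas its vertex is $\Delta P$.
So $i$ and $j$ are source idempotents, and $\Br_P(i)=e=\Br_P(j)$. Since
$P$ is abelian and $N_G(P,e)=H=N_M(P,e)$, both determine the fusion
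system of $H$ on $P$.

Let $1\ne U\le P$. Then $e_UX(\Delta U)f_U=e_UkC_G(U)\Br_U(u)$ is a
summand of $e_UkC_G(U)f_U$. It is non-zero, because
$\Br_P(e_U\Br_U(u))=e$. By \bref{LocalMorita} the bimodule
$e_UkC_G(U)f_U$ induces a Morita equivalence between two blocks, so it is
indecomposable. Hence the two bimodules are equal, and \bref{Gluing}
applies.
\end{proof}

\section{Images of the simple modules}\label{simples}

\begin{Notation}\label{Functors}
In this section all modules are over $k$. By \bref{LocalBlocks}(ii) we
may regard the $T_d$ as the simple $B$-modules; then $T_1$ affords
$\lambda$. The functor $F=kGu\otimes_{kM}-$ is a direct summand of
induction from $M$ to $G$, and it is left and right adjoint to
$V\mapsto uV$.

The bimodule $kGu$ is indecomposable, since $X$ is a trivial source
module. Let $S$ be a simple $A$-module and $T$ a simple $B$-module. By
\bref{Stable} and \bref{Linckelmann}(i), both $uS$ and $F(T)$ are
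indecomposable and non-projective. As the two functors are mutually
inverse up to projective summands, we get
\begin{equation}\label{match}
uS\cong T\quad\Longleftrightarrow\quad F(T)\cong S .
\end{equation}
If $S$ has trivial source, then so has $uS$. In that case
\bref{BrauerConstruction}(i) and \bref{LocalBlocks}(i) give
\begin{equation}\label{quotient}
(uS)(P)=eS(P),\qquad S(P)=eS(P)\oplus e^*S(P),\qquad
e^*S(P)=n\cdot eS(P).
\end{equation}
For any $B$-module $V$, the group $Z$ acts on $V(P)$ through $\lambda$.
So by \bref{BrauerConstruction}(ii), an indecomposable trivial source
$B$-module $V$ with $V(P)\ne0$ is determined by the simple $kE$-module
$V(P)$.
\end{Notation}

\begin{Lemma}\label{S176}
After interchanging $S_{176}$ and $S_{176}^*$ if necessary, we have
$uS_{176}\cong T_1$ and $uS_{176}^*\cong T_7$.
\end{Lemma}

\begin{proof}
The character $\lambda{\uparrow}^G$ has degree $1100\equiv4\pmod 8$, and
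its constituents are faithful. All degrees in \bref{AtlasData}(iii)
except $924$ are divisible by $8$, so some constituent has degree $924$.
It does not lie in $A$. The remainder has degree $176$, and is
irreducible since $56\nmid176$; we call it $\chi_{176}$. Thus
$S=S_{176}$ is the component of $T_1{\uparrow}^G$ in $A$. It follows that
$S$ has trivial source and that $F(T_1)\cong S$. By \eqref{match},
$uS\cong T_1$.

Let $\mu=\lambda{\downarrow}_H$. By \eqref{quotient}, $eS(P)$ affords
$\mu$ and $e^*S(P)$ affords ${}^n\mu$. Hence
$(uS^*)(P)\cong(e^*S(P))^*$ affords $\mu\theta^{-1}$, where
$\theta=\mu\cdot{}^n\mu$. The character $\theta$ is trivial on
$P\times Z$, so it is a linear character of $E$. It is $N$-invariant,
since $n^2\in H$. Now $E$ is generated by its four reflections, one
centralising each subgroup of order $3$ of $P$, and $N$ permutes these
transitively. Therefore $\theta$ is trivial or is the determinant of
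$E\le\GL_2(3)$.

The natural permutation module of $G'$ is $T_1\oplus T_7$. Its Brauer
construction at $P$ has the letters $7$ and $8$ as a basis. A reflection
in $E$ is induced by an odd permutation of $\{1,\dots,6\}$, so it
interchanges $7$ and $8$. Thus $T_1(P)$ and $T_7(P)$ afford the trivial
character and the determinant of $E$, respectively. So $uS^*$ is $T_1$ or
$T_7$. The first is excluded by \eqref{match}, as $S^*\not\cong S$.
\end{proof}

\begin{Lemma}\label{S1000}
We have $uS_{1000}\cong T_{35}$.
\end{Lemma}

\begin{proof}
The subgroup $2.\mathsf M_{22}$ has a faithful irreducible character
$\psi$ of degree $10$, with values $\pm2$ above the involutions of
$\mathsf M_{22}$; see \cite[pp.~39--41]{Atlas}. The degrees $56$, $616$
and $924$ are divisible by $7$, while $176\equiv1$ and
$1000\equiv6\pmod7$. As $6\cdot176>1000$, it follows from
\bref{AtlasData}(iii) that $\psi{\uparrow}^G=\chi_{1000}$. Hence
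$S_{1000}\cong V{\uparrow}^G$, where $V$ is a reduction of $\psi$
modulo $3$.

The module $V$ has trivial source. This is known from
\cite[Proposition 3.19]{DK}, and can be seen directly as follows. Since
$\mathsf M_{22}$ contains $2^4{:}\fA_6$, the preimage $W$ of $2^4$ is
normalised by a Sylow $3$-subgroup $P_0$ of $2.\mathsf M_{22}$. An
element with square $z$ has only the eigenvalues $\pm\sqrt{-1}$, so it
cannot have trace $\pm2$. Hence $W$ is elementary abelian. Moreover
\[ (\psi,\psi)_W=\tfrac1{32}(2\cdot100+30\cdot4)=10=\psi(1), \]
so $\psi{\downarrow}_W$ is a sum of ten distinct linear characters. Thus
$V$ is a direct sum of ten lines permuted by $P_0$, and so it is a
permutation $kP_0$-module.

Consequently $S_{1000}$ has trivial source. By \eqref{quotient} and
\bref{BrauerConstruction}(i),
\[ 2\dim(uS_{1000})(P)\equiv1000\pmod 3, \]
so $\dim(uS_{1000})(P)\equiv2\pmod3$. As a $kG'$-module, $T_{35}$ is
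$\Lambda^3T_7$. This is a summand of the monomial module
$\Lambda^3(T_1\oplus T_7)$, so $T_{35}$ has trivial source as well, and
$\dim T_{35}(P)\equiv35\equiv2\pmod3$. The simple $kE$-modules have
dimensions $1,1,1,1,2$. So the two Brauer constructions are isomorphic,
and the assertion follows from \bref{Functors}.
\end{proof}

\begin{Lemma}\label{Restrictions}
Let $\varphi$ be the Brauer character of the $kM$-module $T_{13}$. Then
\[
\chi_{56}{\downarrow}_{G'}=2\chi'_{28}
\qquad\text{and}\qquad(\Phi,\varphi)_M=1 .
\]
\end{Lemma}

\begin{proof}
The involutions of $G'$ lie above $2A$, so its elements of order $6$ lie
above $6B$. Its elements of order $5$ are cubes of elements of order
$15$, so they lie above $5B$. By \bref{AtlasData}(iv) there are signs
$\varepsilon$ and $\delta$ such that $\chi_{56}$ and $\Phi$ take the
following values on $G'$, and vanish on the remaining elements:
\[
\begin{array}{c|cccccccc}
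\text{cycle type}&1&2^2&2^4&3\text{ or }3^2&5&3{\cdot}2^2&6{\cdot}2
 &5{\cdot}3\\
\text{elements}&1&210&105&1232&1344&1680&3360&2688\\ \hline
\chi_{56}&56&8\varepsilon&8\delta&2&-4&2\varepsilon&2\delta&2\\
\Phi&3024&48\varepsilon&48\delta&0&-6&0&0&0
\end{array}
\]
This gives $(\chi_{56},1)_{G'}=(1+2\varepsilon+3\delta)/8$, which is an
integer only for $\varepsilon=1$ and $\delta=-1$. With these signs the
row of $\chi_{56}$ is $2\chi'_{28}$, see \cite[p.~22]{Atlas}.

On $G'$ we have $\varphi=\chi'_{14}-1$, with values $13,1,5,-2$ on the
cycle types $1,2^2,2^4,5$. Therefore
\[
(\Phi,\varphi)_{G'}=
\frac{3024\cdot13+210\cdot48-105\cdot48\cdot5+1344\cdot12}{20160}=2 .
\]
By Frobenius reciprocity this is the sum of the four numbers
$(\Phi,\lambda^r\varphi)_M$, $0\le r\le3$. The terms with $r$ odd vanish,
since then $z$ lies in the kernel of $\lambda^r\varphi$. The other two
are equal, since $\lambda^2\varphi=\varphi^*$ and $\Phi$ is real-valued.
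\end{proof}

\begin{Lemma}\label{S56}
We have $uS_{56}\cong T_{28}$.
\end{Lemma}

\begin{proof}
As $S_{56}$ is self-dual, its components in $B$ and $B^*$ have the same
dimension. Hence $0<\dim uS_{56}\le28$. By \bref{Restrictions}, every
composition factor of $uS_{56}$ is isomorphic to $T_{28}$.
\end{proof}

\begin{Lemma}\label{S440}
We have $uS_{440}\cong T_{13}$.
\end{Lemma}

\begin{proof}
Let $Y=F(T_{13})$, which is non-zero. If $S$ is a simple $A$-module other
than $S_{440}$, then $uS$ is simple and not isomorphic to $T_{13}$, by
\bref{S176}, \bref{S1000} and \bref{S56}. By adjunction,
\[ \Hom_{kG}(Y,S)=0=\Hom_{kG}(S,Y). \]
So the head and the socle of $Y$ are sums of copies of $S_{440}$. On the
other hand, $Y$ is a summand of $T_{13}{\uparrow}_M^G$, in which
$S_{440}$ has composition multiplicity $(\Phi,\varphi)_M=1$. This one
factor lies in the head of $Y$. Hence the radical of $Y$ has zero socle,
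and so is zero. Thus $Y\cong S_{440}$, and \eqref{match} applies.
\end{proof}

\section{Proof of main results}\label{proofs}

\begin{proof}[\bf Proof of \ref{Puig}]
By \S\ref{simples}, $uS$ is simple for each of the five simple
$A$-modules $S$. By \bref{Linckelmann}(ii) the functor $V\mapsto uV$ is
an equivalence over $k$, and its adjoint $F$ is its inverse. So the
projective complements of $A$ in $X\otimes_BX^*$ and of $B$ in
$X^*\otimes_AX$ vanish over $k$, and hence over $\cO$. Thus $X$ induces a
Morita equivalence between $A$ and $B$, and by \bref{LocalBlocks}(ii)
between $A$ and $A'$. As an $(\cO G,\cO G')$-bimodule, $X$ is a summand
of $\cO G$, so it is splendid.
\end{proof}

\begin{proof}[\bf Proof of \ref{Main}]
Since $C_{H'}(P)=P$, the Brauer correspondent of $A'$ is $\cO H'$. By
\bref{A8}, some complex $C$ of $(A',\cO H')$-bimodules induces a splendid
derived equivalence. By \bref{LocalBlocks}(i) we have
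$A_N=\cO N(e+e^*)$, and
\[ A_NeA_N=A_N,\qquad eA_Ne=\cO He\cong\cO H' . \]
So $e\cO N$ induces a Morita equivalence between $\cO H'$ and $A_N$; this
is the Fong--Reynolds correspondence. Consider the complex
\[ D=X\otimes_{A'}C\otimes_{\cO H'}e\cO N . \]
The two outer factors induce Morita equivalences, so
$D\otimes_{A_N}D^*$ and $D^*\otimes_AD$ are homotopy equivalent to $A$
and $A_N$. Moreover, $D$ is a direct summand of
$\cO G\otimes_{\cO G'}C\otimes_{\cO H'}\cO N$, which is the complex $C$
induced from $G'\times H'$ to $G\times N$. Hence the terms of $D$ are
$\Delta P$-projective $3$-permutation modules, as required.
\end{proof}

\begin{proof}[\bf Proof of \ref{AllPrimes}]
This deduction is the same as in \cite{KMN}. Blocks with cyclic defect
groups are covered by \cite{Rouquier1998}. By \cite{ModularAtlas},
non-cyclic abelian defect groups occur only for $p=3$, and there for
three blocks. One is $A$, to which \bref{Main} applies. The other two are
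blocks of $\HS$: the principal block is treated in
\cite[Example 4.8]{Okuyama1997} and \cite{KK2002}, and the non-principal
one in \cite[Theorem 0.2(ii)]{KKW2002}.
\end{proof}

\end{document}
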